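\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{maintheorem}{Theorem}
\newtheorem*{question}{Question}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\def\Z{\mathbb{Z}}
\def\ph{\varphi}
\def\one{\mathbf{1}}
\def\env#1{\langle #1 \rangle}

\title{A short construction of a connected group\\ in which $x^n=e$ holds only locally}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Zyabrev and Reznichenko proved that, for odd $n\ge665$, a path-connected Hausdorff group can satisfy $x^n=e$ near the identity element without satisfying it everywhere. We give a short proof, whose only external ingredient is Adian's theorem on periodic products. The resulting group is metrizable.
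\end{abstract}

\section*{Introduction}

Mycielski \cite{Myc} showed in 1957 that in a connected group which is locally compact or abelian, an identity valid near $e$ is valid everywhere. Whether this is so in every connected topological group is Question~2.48 of the Kourovka Notebook \cite{Kou}, contributed by Platonov and going back to Aronszajn. Zyabrev and Reznichenko \cite{ZR} found counterexamples for the identity $x^n=e$ with $n\ge665$ odd. We reprove their theorem in the following slightly stronger form.

\begin{maintheorem}
For every odd $n\ge665$ there is a path-connected topological group $G$, whose topology is given by a two-sided invariant metric, such that the identity $x^n=e$ holds in an open ball $V$ centred at $e$ but fails in $G$.
\end{maintheorem}

The general plan is that of \cite{ZR}: take the free group on the points of an interval, kill the $n$th powers of small elements, and use exponent sums in the increments to see that one particular $n$th power survives. We change both halves of the argument.

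The topological half of \cite{ZR} uses the free topological group and the Graev norm, and controls the closure of the subgroup of relations by Lipschitz endomorphisms and an induction up to $\omega_1$. Here an element is small if it dies when a set of small measure is collapsed. (Size is also measured by supports in the Hartman--Mycielski construction \cite{HM}.) With this definition a single homomorphism kills both the relations and a small error term, so no closure has to be studied.

The algebraic half of \cite{ZR} uses systems of periods in free Burnside groups and a basis for the centre of a central extension. We use instead a periodic product of finite cyclic groups, and the required lemma takes a few lines. Periodic products were used in a related way in \cite{ABM}, to make $x^n=e$ hold with probability~$1$ but not identically. Like the proof in \cite{ZR}, ours thus depends on Novikov--Adian theory, which enters only through Fact~\ref{f:adian}.

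The proof occupies \S\ref{sec:constr} and \S\ref{sec:est}. It does not use the remarks in \S\ref{sec:rem}, which include the cases $n=3$ and $n=4$.

\section{Notation and preliminaries}
\label{sec:prelim}

We say that a group has \emph{exponent $n$} if it satisfies $x^n=e$ identically. The Lebesgue measure of a set $S\subset[0,1]$ is written $|S|$.

\subsection{Invariant pseudonorms}

An \emph{invariant pseudonorm} on a group $F$ is a function $\nu\colon F\to[0,\infty)$ with
\[
\nu(e)=0,\qquad \nu(gh)\le\nu(g)+\nu(h),\qquad \nu(g^{-1})=\nu(hgh^{-1})=\nu(g).
\]
Its zero set $Z$ is a normal subgroup. The formula $d(gZ,hZ)=\nu(g^{-1}h)$ defines a two-sided invariant metric on $F/Z$, which makes $F/Z$ a Hausdorff topological group.

\subsection{Periodic products}

\begin{fact}[{Adian \cite[Theorems~1 and~7]{Adi}}]\label{f:adian}
Let $n\ge665$ be odd, and let $C_1,\dots,C_m$, $m\ge2$, be groups without involutions. There is a group $P$, their \emph{$n$-periodic product}, which is obtained from the free product $C_1*\dots*C_m$ by imposing relations of the form $w^n=e$ and has the following properties:
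\begin{enumerate}
\item[\textup{(i)}] the natural maps $C_l\to P$ are injective;
\item[\textup{(ii)}] every $x\in P$ with $x^n\ne e$ is conjugate to an element of some $C_l$.
\end{enumerate}
\end{fact}

This form of the statement can also be found in \cite[Introduction]{AA} and \cite[\S2]{ABM}.

\section{Construction of the group $G$ and proof of the theorem}
\label{sec:constr}

Fix an odd $n\ge665$. Let $F$ be the free group with basis $\{a_t:0<t\le1\}$, and put $a_0=e$. The letters $S$, $T$ will denote finite, possibly empty, unions of intervals $(s,t]\subset(0,1]$. Call $S$ \emph{small} if $|S|<1/2$. Let $K_S$ be the normal closure in $F$ of the set
\[
\{a_s^{-1}a_t:\ s<t,\ (s,t]\subset S\}.
\]
Then $K_SK_T\subset K_{S\cup T}$ and $K_{(0,1]}=F$. Define
\[
H=\env{g^n:\ g\in K_S\text{ for some small }S},\qquad
\nu(g)=\inf\{|S|:\ g\in K_SH\}.
\]
The subgroup $H$ is normal, and hence so are all the subgroups $K_SH$. Since also $|S\cup T|\le|S|+|T|$, the function $\nu$ is an invariant pseudonorm on $F$. It vanishes on $H$ and satisfies $\nu(a_s^{-1}a_t)\le|t-s|$.

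We need one lower bound, whose proof is given in \S\ref{sec:est}.

\begin{proposition}\label{p:est}
$\nu(a_1^n)\ge1/2$.
\end{proposition}

\begin{proof}[Proof of the theorem]
Let $G$ be the quotient of $F$ by the zero set of $\nu$, with the metric $d$ of \S\ref{sec:prelim}, and write $\bar g$ for the image of $g\in F$. The map $t\mapsto\bar a_t$ is a $1$-Lipschitz path starting at $e$. The path component of $e$ is a subgroup containing all the generators $\bar a_t$, so $G$ is path-connected.

Let $V$ be the open ball of radius $1/2$ about $e$. If $\bar g\in V$, then $g\in yH$ for some $y\in K_S$ with $S$ small. Therefore $g^n\in y^nH=H$, that is, $\bar g^{\,n}=e$. On the other hand, $\bar a_1^{\,n}\ne e$ by Proposition~\ref{p:est}.
\end{proof}

\section{The lower bound for $\nu(a_1^n)$}
\label{sec:est}

\subsection{An algebraic lemma}

\begin{lemma}\label{l:alg}
For every $m\ge2$ there are a group $P$, elements $u_1,\dots,u_m\in P$, and normal subgroups $N_1,\dots,N_m$ of exponent $n$ such that
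\[
u_l\in N_i\ \text{ whenever } l\ne i,\qquad\text{but}\qquad (u_1\cdots u_m)^n\ne e.
\]
\end{lemma}

\begin{proof}
Let $P$ be the $n$-periodic product of cyclic groups $\env{b_1},\dots,\env{b_m}$, where $b_1,\dots,b_{m-1}$ have order $n$ and $b_m$ has order $n^2$. Put $b_0=e$ and $u_l=b_{l-1}^{-1}b_l$. Then $(u_1\cdots u_m)^n=b_m^n\ne e$ by Fact~\ref{f:adian}(i).

For $1\le i\le m$, map the free product to $\Z/n\Z$ by sending $b_l$ to $0$ if $l<i$ and to $1$ if $l\ge i$. This homomorphism kills all $n$th powers, so it induces $\chi_i\colon P\to\Z/n\Z$. Let $N_i=\ker\chi_i$; it contains $u_l$ for all $l\ne i$. If $x\in P$ and $x^n\ne e$, then by Fact~\ref{f:adian}(ii) the element $x$ is conjugate to $b_m^r$ with $n\nmid r$, and so $\chi_i(x)=r\ne0$. Hence $N_i$ has exponent $n$.
\end{proof}

\subsection{Proof of Proposition~\ref{p:est}}

Assume that $\nu(a_1^n)<1/2$. Then there are small sets $S_0,S_1,\dots,S_k$ such that
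\begin{equation}\label{e:rel}
a_1^n=y\,g_1^n\cdots g_k^n,\qquad y\in K_{S_0},\quad g_j\in K_{S_j}.
\end{equation}
As $|S_0\cup S_j|<1$ for each $j$, we can choose points $p_1<\dots<p_m$ in $(0,1]\setminus S_0$, with $m\ge2$, so that each of $S_1,\dots,S_k$ misses at least one of them. Take $P$, $u_l$, $N_i$ from Lemma~\ref{l:alg} and define a homomorphism $\ph\colon F\to P$ by
\[
\ph(a_t)=\prod_{p_l\le t}u_l,\qquad\text{so that}\qquad
\ph(a_s^{-1}a_t)=\prod_{s<p_l\le t}u_l\quad(0\le s<t\le1).
\]
Both products are taken in increasing order of $l$.

If $(s,t]\subset S_0$, the second product is empty. Hence $\ph(y)=e$. Given $j\ge1$, pick $i$ with $p_i\notin S_j$. If $(s,t]\subset S_j$, the second product has no factor with index $i$ and therefore lies in $N_i$. Hence $\ph(K_{S_j})\subset N_i$, and $\ph(g_j)^n=e$. Applying $\ph$ to \eqref{e:rel} now gives $(u_1\cdots u_m)^n=e$, contrary to Lemma~\ref{l:alg}. \qed

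\section{Remarks and questions}
\label{sec:rem}

\begin{remark}
The metrizability of $G$ answers Question~3 of \cite{ZR}, and this gain does not depend on the use of periodic products. Indeed, Lemma~\ref{l:alg} is a variant of \cite[Lemma~4.5]{ZR} and could also be deduced from it: factor the free group on $u_1,\dots,u_m$ by the $n$th powers of all words that have exponent sum zero in some generator.
\end{remark}

\begin{remark}
The number $n$ enters the proof only through Lemma~\ref{l:alg}. For $n=4$ that lemma holds with finite groups, so \emph{the theorem is also true for $n=4$}. The groups below are modelled on those used by Bryant \cite{Bry} and Kleiman \cite{Kle} for the finite basis problem.

Let $E=(\Z/2\Z)^m$, with basis $\varepsilon_1,\dots,\varepsilon_m$, and let $\one=\sum\varepsilon_i$. Let $D$ be the central product of $2^{m-1}$ dihedral groups of order $8$, with central involution $z$. It is generated by involutions $\tau_\alpha$, $\alpha\in E$, where $[\tau_\alpha,\tau_\beta]=z$ if $\alpha+\beta=\one$ and $[\tau_\alpha,\tau_\beta]=e$ otherwise. The group $E$ acts on $D$ by translating indices; put $P=D\rtimes E$.

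Take $c\in E$ and $v\in\env z\prod_{\alpha\in A}\tau_\alpha$, where $A\subset E$, and put $v'=cvc^{-1}$. Since $v^2=(v')^2\in\env z$, we have
\[
(vc)^4=(vv')^2=[v,v']=z^q,\qquad q=\#\{(\alpha,\beta)\in A^2:\alpha+\beta+c=\one\}.
\]
If $c\ne\one$, the swap $(\alpha,\beta)\mapsto(\beta,\alpha)$ fixes none of these pairs, so $q$ is even. Thus the normal subgroups $N_i=\{vc:c_i=0\}$ have exponent $4$. For $u_1=\tau_0\varepsilon_1$ and $u_l=\varepsilon_l$, $l\ge2$, we have $u_l\in N_i$ whenever $l\ne i$, and $(u_1\cdots u_m)^4=(\tau_0\one)^4=z\ne e$.
\end{remark}

\begin{remark}
Some information about groups of exponent $n$ is indispensable, because \emph{for $n=3$ the local identity does imply the global one}. This is the case that Mycielski asked about; see \cite[Question~1]{ZR}.

Let $G$ be connected, with $x^3=e$ on a neighbourhood $V$ of $e$. Groups of exponent $3$ are nilpotent of class at most $3$ \cite{LW}, so in a free group the commutator $[y_1,y_2,y_3,y_4]$ is a product of finitely many cubes. Hence this commutator vanishes on some symmetric neighbourhood $W$ of $e$ with $W^3\subset V$. Since $W$ generates $G$, the group $G$ is nilpotent of class at most $3$.

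We show by induction on $k$ that the word $w_0=(y_1\cdots y_k)^3$ vanishes on $W$; for $k\le3$ this holds by the choice of $W$. For $k\ge4$ we use Higman's deletion argument \cite{Hig}. Let $\delta_i$ be the endomorphism of the free group that kills $y_i$ and fixes the other generators, and put $w_i=w_{i-1}\delta_i(w_{i-1})^{-1}$ for $1\le i\le k$. Every $\delta_i$ kills $w_k$, so each nonconstant monomial in the Magnus expansion of $w_k$ involves all $k$ variables. By Magnus's theorem, $w_k$ lies in the $k$th term of the lower central series, and so it vanishes on $G$. But $w_k$ is $w_0$ times a product of words $(y_{i_1}\cdots y_{i_r})^{\pm3}$ with $r<k$, and these vanish on $W$ by induction. Hence so does $w_0$, and $G$ has exponent $3$.
\end{remark}

\begin{question}
Let $n\ge5$ be prime. Does Lemma~\ref{l:alg} hold for all $m$ with finite groups $P$?
\end{question}

\begin{thebibliography}{99}

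\bibitem{Adi} S.\,I.~Adian, Periodic products of groups, Trudy Mat. Inst. Steklov 142 (1976), 3--21; English transl.: Proc. Steklov Inst. Math. 142 (1979), 1--19.

\bibitem{AA} S.\,I.~Adian, V.\,S.~Atabekyan, The Hopfian property of $n$-periodic products of groups, Math. Notes 95 (2014), 443--449; arXiv:1504.02984.

\bibitem{ABM} V.\,S.~Atabekyan, A.\,A.~Bayramyan, V.\,H.~Mikaelian, A continuum of non-isomorphic 3-generator groups with probabilistic law $x^n=1$, arXiv:2504.20591.

\bibitem{Bry} R.\,M.~Bryant, Some infinitely based varieties of groups, J. Austral. Math. Soc. 16 (1973), 29--32.

\bibitem{HM} S.~Hartman, J.~Mycielski, On the imbedding of topological groups into connected topological groups, Colloq. Math. 5 (1958), 167--169.

\bibitem{Hig} G.~Higman, Some remarks on varieties of groups, Quart. J. Math. Oxford (2) 10 (1959), 165--178.

\bibitem{Kou} E.\,I.~Khukhro, V.\,D.~Mazurov (eds.), Unsolved problems in group theory. The Kourovka Notebook, arXiv:1401.0300.

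\bibitem{Kle} Yu.\,G.~Kleiman, On a basis of the product of varieties of groups, Izv. Akad. Nauk SSSR Ser. Mat. 37 (1973), 95--97.

\bibitem{LW} F.~Levi, B.\,L.~van der Waerden, \"Uber eine besondere Klasse von Gruppen, Abh. Math. Sem. Univ. Hamburg 9 (1933), 154--158.

\bibitem{Myc} J.~Mycielski, On the extension of equalities in connected topological groups, Fund. Math. 44 (1957), 300--302.

\bibitem{ZR} I.\,N.~Zyabrev, E.\,A.~Reznichenko, On identities in connected topological groups, arXiv:2406.05203 (revised version).

\end{thebibliography}

\end{document}
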